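# A monotonicity proof of the trace theorem for self-similar CW-complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cipriani, Guido and Isola proved that normalised traces along the exhaustion of a self-similar CW-complex converge to a tracial state on the C\*-algebra of geometric operators. We give a short proof at full generality. For a positive geometric operator, deleting a negligible set of cells from each term makes the sequence nondecreasing, so no Cauchy estimate is needed. We also give short proofs of their Euler–Poincaré formula and of their computation of Novikov–Shubin numbers from return probabilities, the latter without their restriction on the exponent.

## 1. Introduction

### Previous results

Roe [R] constructed traces on operators of finite propagation by averaging over an amenable exhaustion and taking a generalised limit. The main theorem of Cipriani, Guido and Isola [CGI, Theorem 4.5] says that, for geometric operators on a self-similar complex $M=\bigcup K_n$, the ordinary limit exists and is a tracial state. Their $L^2$-Betti and Novikov–Shubin numbers are defined by this trace.

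The simplest earlier proof I know is the original one, which Guido, Isola and Lapidus repeat for graphs [GIL, Theorem 3.1]. For every pair $m>n$ it decomposes $K_m$ into copies of $K_n$. It estimates the part of $K_m$ missed by the interiors of these copies, and the discrepancy between the volume of $K_m$ and the total volume of the copies. These estimates are then combined in a three-term Cauchy inequality.

Related constructions pass through more elaborate notions of convergence. Elek treats a different class of self-similar graphs by Cauchy sequences in a rank metric [E1], and constructs traces for graph sequences with convergent pattern frequencies [E2]. Suchla [S] proves that patterns in self-similar complexes have frequencies, and derives traces and uniform spectral approximation from this. (I have seen only the abstract of [S].)

### What is new

We choose subsets $\Omega_n$ of the cells of $K_n$ that contain almost all the cells, and whose copies sit disjointly *inside* $\Omega_{n+1}$. Suppose $K_{n+1}$ is made of $q_n$ copies of $K_n$. The sum of a nonnegative local function over $\Omega_n$ then grows by a factor of at least $q_n$ at the next level, while the volume grows by a factor of at most $q_n$. Their ratio is therefore nondecreasing.

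This single inequality between consecutive levels has no error term. It replaces the decomposition of $K_m$, the volume comparison and the Cauchy estimate. The complete proof is Section 3. It also covers the wider overlaps allowed in [CGI, Remark 4.3], and gives a slightly better error bound.

Sections 4 and 5 treat the two principal applications in [CGI] and are not needed for the main theorem. No result of [CGI] is used anywhere.

### Credit for the ideas

Superadditivity is a classical way to obtain thermodynamic limits; see [Ru]. As I recall, an increasing sequence of normalised traces also appears in the construction of Aiello, Guido and Isola for the infinite Sierpiński gasket [AGI]. The contribution here is the choice of $\Omega_n$, which gives exact monotonicity on every self-similar complex, although the copies overlap and the operators are invariant only away from frontiers. The trace identity is proved by the usual Følner argument, as in [R, CGI].

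## 2. Definitions and statement

The definitions are those of [CGI].

**Cells.** Let $M$ be a countably infinite regular CW-complex of dimension $p$, with oriented cells. *Faces* and *cofaces* always have codimension one. We assume $M$ is *bounded*: the numbers of faces and cofaces of a cell are uniformly bounded.

Fix $j\in\{0,\dots,p\}$. Let $X$ be the set of $j$-cells and $(e_x)$ the standard basis of $\ell^2(X)$. Two distinct $j$-cells are *adjacent* if they share a face or a coface. Write $B_r(x)$ and $B_r(A)$ for closed $r$-neighbourhoods in this graph. By boundedness $\mu=\sup_x|B_1(x)|$ is finite, and $|B_r(A)|\le\mu^r|A|$. The *frontier* $\operatorname{Fr}A$ of $A\subset X$ is the set of cells of $A$ with a neighbour outside $A$.

A subcomplex is *full* if it contains every cell of positive dimension whose boundary it contains. In a regular complex the boundary of a cell is the union of its closed faces. Every face of a coface of $x$ lies in $B_1(x)$. Hence:

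$$\text{A full subcomplex containing } B_1(x) \text{ contains all faces and cofaces of } x. \tag{$*$}$$

**Geometric operators.** A *local isomorphism* is an incidence-preserving isomorphism $\gamma:L\to L'$ between full subcomplexes. Its chain map, extended by zero on cells outside $L$, is a partial isometry $V_\gamma$ of $\ell^2(X)$. For $x\in L$ we have $V_\gamma e_x=\pm e_{\gamma x}$.

A bounded operator $T$ is *geometric of radius* $r$ if both $S=T$ and $S=T^*$ satisfy:

- $\operatorname{supp}Se_x\subset B_r(x)$ for all $x$;
- $SV_\gamma e_x=V_\gamma Se_x$ whenever $\gamma:L\to L'$ is a local isomorphism, $B_r(x)\subset L$ and $B_r(\gamma x)\subset L'$.

The radius may always be increased. Operators of radius $r$ form a $*$-closed vector space containing $I$.

Geometric operators are also closed under products. Indeed, let $S,T$ have radius $r$, and suppose $B_{2r}(x)\subset L$ and $B_{2r}(\gamma x)\subset L'$. Each $y\in\operatorname{supp}Te_x$ satisfies $y\in B_r(x)$ and $\gamma y\in\operatorname{supp}TV_\gamma e_x\subset B_r(\gamma x)$. So $SV_\gamma e_y=V_\gamma Se_y$, and hence $STV_\gamma e_x=V_\gamma STe_x$. The adjoint is treated in the same way, so $ST$ has radius $2r$.

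Let $\mathcal A_j$ be the norm closure of this $*$-algebra.

**Self-similarity.** Let $K_1\subset K_2\subset\cdots$ be finite full subcomplexes exhausting $M$, and let $F_n$ be the set of $j$-cells of $K_n$. For each $n$, let $G_n$ be a finite set of local isomorphisms with source $K_n$, and put $q_n=|G_n|$. The complex is *self-similar* if such data satisfy (S1)–(S3) below in every dimension $j$.

**(S1)** $F_{n+1}=\bigcup_{\gamma\in G_n}\gamma F_n$.

**(S2)** There is an integer $\rho\ge0$, independent of $n$, such that $\gamma F_n\cap\gamma'F_n\subset B_\rho(\operatorname{Fr}\gamma F_n)$ for all distinct $\gamma,\gamma'\in G_n$.

Let $\mathcal G(n)$ consist of the identity of $K_n$ and all products $\gamma_m\cdots\gamma_n$ with $m\ge n$ and $\gamma_i\in G_i$. These are local isomorphisms, because a full subcomplex of a full subcomplex is full.

**(S3)** The sets $D_n=\bigcup_{\gamma\in\mathcal G(n)}\gamma^{-1}(\operatorname{Fr}\gamma F_n)$ satisfy $\varepsilon_n:=|D_n|/|F_n|\to0$.

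The case $\rho=0$ is [CGI, Definition 4.2], and general $\rho$ is [CGI, Remark 4.3]. By (S1), no $F_n$ is empty. Let $E_n$ be the projection onto $\ell^2(F_n)$, and define states

$$\varphi_n(T)=\frac{\operatorname{Tr}(E_nT)}{|F_n|}.$$

**Theorem 1** ([CGI, Theorem 4.5]). *Let $M$ be self-similar. Then $\Phi_j(T)=\lim_n\varphi_n(T)$ exists for every $T\in\mathcal A_j$, and $\Phi_j$ is a tracial state on $\mathcal A_j$.*

## 3. Proof of Theorem 1

Let $T$ be geometric of radius $r$, where we may take $r$ to be an integer greater than $\rho$. Consider the cells that are interior in every copy of $K_n$:

$$\Omega_n=\{x\in F_n:\ B_r(\gamma x)\subset\gamma F_n\ \text{ for all }\gamma\in\mathcal G(n)\}.$$

**Step 1: $\Omega_n$ is almost all of $F_n$.** Let $x\in F_n\setminus\Omega_n$. For some $\gamma\in\mathcal G(n)$, a shortest path $y_0,\dots,y_{k+1}$ from $\gamma x$ to $X\setminus\gamma F_n$ has $k<r$. For $i<k$, minimality gives $B_1(y_i)\subset\gamma F_n$. By $(*)$, a face or coface shared by $y_i$ and $y_{i+1}$ therefore lies in $\gamma K_n$. So $\gamma^{-1}$ carries $y_0,\dots,y_k$ to a path from $x$ to $D_n$. Thus $F_n\setminus\Omega_n\subset B_{r-1}(D_n)$, and

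$$\eta_n:=\frac{|F_n\setminus\Omega_n|}{|F_n|}\le\mu^{r-1}\varepsilon_n\longrightarrow0. \tag{1}$$

**Step 2: the limit exists.** The sets $\gamma\Omega_n$, for $\gamma\in G_n$, are pairwise disjoint by (S2), since $r>\rho$. They lie in $\Omega_{n+1}$: if $x\in\Omega_n$ and $\delta\in\mathcal G(n+1)$, then $\delta\gamma\in\mathcal G(n)$, so

$$B_r(\delta\gamma x)\subset\delta\gamma F_n\subset\delta F_{n+1}.$$

Taking real and imaginary parts and adding multiples of $I$, we may assume in this step that $T\ge0$. Put $f(x)=\langle e_x,Te_x\rangle\in[0,\|T\|]$. For $x\in\Omega_n$ and $\gamma\in G_n$,

$$f(\gamma x)=\langle V_\gamma e_x,TV_\gamma e_x\rangle=\langle V_\gamma e_x,V_\gamma Te_x\rangle=f(x).$$

By (S1) we have $|F_{n+1}|\le q_n|F_n|$. Hence $m_n:=|F_n|^{-1}\sum_{\Omega_n}f$ satisfies

$$m_{n+1}=\frac{\sum_{\Omega_{n+1}}f}{|F_{n+1}|}\ \ge\ \frac{q_n\sum_{\Omega_n}f}{q_n|F_n|}=m_n. \tag{2}$$

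Since $m_n\le\|T\|$, the sequence $(m_n)$ converges. So does $\varphi_n(T)$, because

$$0\le\varphi_n(T)-m_n\le\|T\|\eta_n. \tag{3}$$

The $\varphi_n$ have norm one, so convergence extends to the closure $\mathcal A_j$. The limit is a state.

**Step 3: the limit is a trace.** The operator $(I-E_n)TE_n$ kills $e_x$ unless $x\in F_n\setminus\Omega_n$, so its rank is at most $\eta_n|F_n|$. Applying this to $T^*$ and taking adjoints gives the same bound for $E_nT(I-E_n)$. For any bounded $S$,

$$\operatorname{Tr}\big(E_n(TS-ST)\big)=\operatorname{Tr}\big(E_nT(I-E_n)S\big)-\operatorname{Tr}\big((I-E_n)TE_nS\big).$$

Since $|\operatorname{Tr}R|\le\|R\|\operatorname{rank}R$, we get $|\varphi_n(TS-ST)|\le2\|T\|\|S\|\eta_n\to0$. By continuity, $\Phi_j(TS)=\Phi_j(ST)$ for all $S,T\in\mathcal A_j$. ∎

**Remark (rate of convergence).** For every geometric $T$ of radius $r>\rho$ and every $n$,

$$|\varphi_n(T)-\Phi_j(T)|\le2\|T\|\mu^{r-1}\varepsilon_n.$$

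Indeed, (2) and (3) give $\varphi_n(S)-\Phi_j(S)\le\|S\|\eta_n$ for positive $S$ of radius $r$. Apply this to $S=\operatorname{Re}(zT)+\|T\|I$ and maximise over $|z|=1$. The original argument gives $5\|T\|\mu^r\varepsilon_n$ for large $n$.

## 4. The Euler–Poincaré formula

We now show the dimension as a superscript, writing $X^j$, $F_n^j$, $D_n^j$ and $\Omega_n^j$.

The boundary operator $\partial$ on $H=\bigoplus_j\ell^2(X^j)$ is bounded, since its entries are $0,\pm1$, with boundedly many nonzero entries in each row and column. Let

$$\Delta=\partial\partial^*+\partial^*\partial=\bigoplus_j\Delta_j.$$

Each $\Delta_j$ is geometric of radius one. Indeed, $\Delta_je_x$ is supported in $B_1(x)$. By $(*)$, it can be computed with the Laplacian of any full subcomplex containing $B_1(x)$. An isomorphism of subcomplexes intertwines their Laplacians.

Put $N_n=q_1\cdots q_{n-1}$. By Steps 1 and 2, $|F_n^j|/N_n$ is nonincreasing, while the smaller quantity $|\Omega_n^j|/N_n$ is nondecreasing and eventually positive. So $|F_n^j|/N_n$ has a finite positive limit, and

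$$v_j=\lim_n\frac{|F_n^j|}{|F_n^p|}\in(0,\infty)$$

exists. The $L^2$-Betti numbers of [CGI] are the decreasing limits $\beta_j=\lim_{t\to\infty}v_j\Phi_j(e^{-t\Delta_j})$.

**Theorem 2** ([CGI, Theorem 5.8]). *For a self-similar complex,*

$$\sum_{j=0}^p(-1)^j\beta_j=\lim_n\frac{\chi(K_n)}{|F_n^p|}.$$

*Proof.* We use the McKean–Singer supertrace argument [MS]. Fix $t>0$. Let $\omega$ act as $(-1)^j$ on $\ell^2(X^j)$, and let $E$ be the projection of $H$ onto the chains of $K_n$. Since $\Delta$ commutes with $\partial$, the bounded operator $h=\partial^*\int_0^te^{-s\Delta}\,ds$ satisfies

$$I-e^{-t\Delta}=\partial h+h\partial.$$

Using $\partial\omega=-\omega\partial$ and $\partial E=E\partial E$, we obtain

$$\chi(K_n)-\operatorname{Tr}(\omega Ee^{-t\Delta})=\operatorname{Tr}\big(\omega(E\partial-\partial E)h\big)=\operatorname{Tr}\big(\omega E\partial(I-E)h\big).$$

By $(*)$, the operator $(I-E)\partial^*E$ kills every cell outside the frontiers $\operatorname{Fr}F_n^j$. Its adjoint $E\partial(I-E)$ therefore has rank at most $\sum_j|D_n^j|=o(|F_n^p|)$. Dividing by $|F_n^p|$ and applying Theorem 1 gives

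$$\lim_n\frac{\chi(K_n)}{|F_n^p|}=\sum_j(-1)^jv_j\Phi_j(e^{-t\Delta_j}).$$

Now let $t\to\infty$. ∎

## 5. Return probabilities and Novikov–Shubin numbers

Consider an infinite connected graph with degrees at most $d$. Let $C$ be its degree operator, $A$ its adjacency operator, $\Delta=C-A$ and $P=C^{-1}A$. Let $\tau$ be a finite positive trace on a C\*-algebra $\mathcal B$ of operators on $\ell^2$ of the vertices that contains $I$, $\Delta$ and $P$. Write $u\asymp v$ if $u/v$ eventually lies between two positive constants.

**Theorem 3.** *Let $a>0$, and suppose $\tau(P^k+P^{k+1})\asymp k^{-a}$ as $k\to\infty$. Then, as $t\to\infty$,*

$$\tau(e^{-t(I-P)})\asymp t^{-a}\qquad\text{and}\qquad\tau(e^{-t\Delta})\asymp t^{-a}.$$

*In particular, the $L^2$-Betti number of $\Delta$ is zero, and its Novikov–Shubin number $-2\lim_{t\to\infty}\log\tau(e^{-t\Delta})/\log t$ equals $2a$.*

The first estimate is [CGI, Theorem 7.8]. The value $2a$ is obtained in [CGI, Corollary 7.9] when $a<1$, by a Tauberian theorem, and when the degree is constant. We use two standard tools instead: Poissonisation and monotonicity of traces. For the latter, see [FK], and see [AL, Theorem 5.1] and [L] for its use with random walks.

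*Proof.* The operator $\Delta^{1/2}$ is a norm limit of polynomials in $\Delta$ without constant term, and $C^{-1}\Delta=I-P\in\mathcal B$. Hence $W=C^{-1}\Delta^{1/2}\in\mathcal B$. Put $R=\Delta^{1/2}W$. From $I\le C\le dI$ and $\Delta\le2C$ we get

$$0\le R\le\Delta\le dR,\qquad \|R\|=\|C^{-1/2}\Delta C^{-1/2}\|\le2.$$

Since $I-P=W\Delta^{1/2}$, cyclicity gives $\tau((I-P)^k)=\tau(R^k)$ for all $k\ge0$. Let $\nu$ be the measure on $[0,2]$ representing $u\mapsto\tau(u(R))$. Then

$$\theta(t):=\tau(e^{-t(I-P)})=\int e^{-t\lambda}\,d\nu(\lambda),$$

$$g(t):=e^{-t}\sum_{k\ge0}\frac{t^k}{k!}\,\tau(P^k+P^{k+1})=\int(2-\lambda)e^{-t\lambda}\,d\nu(\lambda).$$

Splitting the integral at $\lambda=1$ shows that

$$\tfrac12g(t)\le\theta(t)\le g(t)+\tau(I)e^{-t}. \tag{4}$$

Let $N$ be a Poisson variable of mean $t$, and let $m=\lceil a\rceil$. Then

$$\mathbb E(N+1)^{-m}\le m!\,\mathbb E\frac{N!}{(N+m)!}\le m!\,t^{-m}.$$

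Jensen's inequality, used twice, gives

$$(t+1)^{-a}\le\mathbb E(N+1)^{-a}\le(m!)^{a/m}\,t^{-a}.$$

Any fixed finite number of terms of a Poisson sum contributes an exponentially small amount. The hypothesis therefore gives $g(t)\asymp t^{-a}$, and (4) gives $\theta(t)\asymp t^{-a}$.

Finally, let $S_0\le S_1$ be self-adjoint elements of $\mathcal B$, and put $S_s=S_0+s(S_1-S_0)$. Termwise differentiation and cyclicity give

$$\frac{d}{ds}\tau(e^{-S_s})=-\tau\big(e^{-S_s/2}(S_1-S_0)e^{-S_s/2}\big)\le0.$$

Applying this to $tR\le t\Delta\le tdR$ yields $\theta(td)\le\tau(e^{-t\Delta})\le\theta(t)$, which proves the second estimate. ∎
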